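\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bT}{\mathbf{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\poly}{poly}

\title{Sum-of-Distances Dimensionality Reduction from a Single Sketch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let the rows of a matrix $A$ be $n$ points in $\R^d$. Feng, Kacham and Woodruff
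showed how to find a subspace $P$ of dimension $\widetilde O(k^3/\epsilon^6)$
such that the projections onto $P$ and the distances to $P$ determine, up to a
factor $1\pm\epsilon$, the sum of distances from the points to every set
contained in a $k$-dimensional subspace. Their algorithm is adaptive and takes
time $\widetilde O(\nnz(A)/\epsilon^2+(n+d)\poly(k/\epsilon))$. We give a short,
self-contained proof of a stronger statement. It is enough to divide each point
by an independent standard Gaussian, apply a CountSketch, and keep the top
$O(k/\epsilon^2)$ right singular vectors. This takes one pass and time
$O(\nnz(A)+n+d\poly(k/\epsilon))$. The main step of the analysis is the
evaluation of one Gaussian integral. The proof needs no bicriteria
approximation, Lewis weights or nets, and its only tail bound is Markov's
inequality.
\end{abstract}

\section{Introduction}

A data set of $n$ points in $\R^d$ can take $nd$ numbers to store. Its
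projection onto an $r$-dimensional subspace takes only $(n+d)r$. It is therefore
useful to know which tasks can be carried out on a projection, and how quickly a
suitable subspace can be found.

A broad family of such tasks is shape fitting. Here we are given points
$a_1,\dots,a_n$ and look for a set $S$, from some prescribed class, that is close
to them. We consider classes in which each set lies in some $k$-dimensional
subspace. They include the sets of $k$ centers, the $k$-dimensional subspaces,
and the unions of $j$ subspaces of dimension $l$ with $jl\le k$. When closeness
is measured by $\sum_i\dist(a_i,S)^2$, \citet{FSS13} showed that one may project
onto the top $O(k/\epsilon^2)$ singular vectors of the data. This paper concerns
the more robust objective $\sum_i\dist(a_i,S)$.

For this objective, \citet{SW18} proved that a subspace of dimension
$O(k/\epsilon^2)$ suffices if each point also records its distance to the
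subspace. Their algorithm spends time $\exp(\poly(k/\epsilon))$ on finding it.
\citet{FKW21} removed the exponential term, obtaining dimension
$\widetilde O(k^3/\epsilon^6)$ in time
$\widetilde O(\nnz(A)/\epsilon^2+(n+d)\poly(k/\epsilon))$. They enlarge the
subspace for a random number of rounds, up to $O(1/\epsilon^2)$. Each round
solves a bicriteria subspace approximation problem using lopsided embeddings,
the Lewis weight sampling of \citet{CP15}, and the residual sampling theorem of
\citet{CW15}.

\citet[Appendix~C]{WY25} later brought the dimension down to
$\widetilde O(k)\poly(1/\epsilon)$ in input sparsity time. They first compute a
strong coreset and then run the scheme of \citet{FKW21} with a sharper bicriteria
algorithm. For the related problem of preserving distances to subspaces by a
weighted subset of the points, \citet{LMW26} obtain size
$\widetilde O(k/\epsilon^2)$ from a bicriteria solution, Lewis weights and
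empirical process bounds. Each of these works relies on an approximation
algorithm for the sum-of-distances objective. We show that dimensionality
reduction does not need one.

\subsection{Our Results}

We reprove the main theorem of \citet[Theorem~1.1]{FKW21}, with a smaller
dimension and a smaller running time. Below, $\Proj_P$ is the orthogonal
projection onto $P$, and a \emph{$k$-dimensional shape} is a nonempty subset of a
subspace of dimension at most $k$.

\begin{theorem}[Dimensionality Reduction]\label{thm:main}
Given $A\in\R^{n\times d}$ with rows $a_1,\dots,a_n$, an integer $k\ge1$ and
$0<\epsilon<1$, Algorithm~\ref{alg:main} runs in time
$O(\nnz(A)+n+dk^4/\epsilon^8)$ and returns a subspace $P$ of dimension
$O(k/\epsilon^2)$. With probability at least $0.97$, simultaneously for all
$k$-dimensional shapes $S$,
\begin{equation}\label{eq:goal}
 \sum_i\sqrt{\dist(\Proj_Pa_i,S)^2+\dist(a_i,P)^2}
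 =(1\pm\epsilon)\sum_i\dist(a_i,S).
\end{equation}
\end{theorem}

The dimension matches that of \citet{SW18}. Since $\nnz(A)\le nd$, the theorem
also contains the result for dense matrices in \citet[Theorem~1.2]{FKW21}, which
there requires a separate algorithm and fast rectangular matrix multiplication.

The reduced points can be computed quickly as well, as in
\citet[Theorem~1.3]{FKW21}. The next statement is not needed for
Theorem~\ref{thm:main}.

\begin{theorem}[Size Reduction]\label{thm:size}
Let $U\in\R^{d\times r}$ be an orthonormal basis of a subspace $P$ that satisfies
\eqref{eq:goal} for all $k$-dimensional shapes. In time
$O(\nnz(A)+(n+d)\poly(r/\epsilon))$ one can compute $x_i\in\R^r$ and $v_i\ge0$,
for $i=1,\dots,n$, such that with probability at least $0.98$, for all
$k$-dimensional shapes $S$,
\[
 \sum_i\sqrt{\dist(Ux_i,S)^2+v_i^2}=(1\pm3\epsilon)\sum_i\dist(a_i,S).
\]
\end{theorem}

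The appendices contain complete proofs. They assume only elementary probability
and linear algebra.

\section{Preliminaries and Technical Overview}\label{sec:prelim}

We treat the $a_i$ as column vectors and put
$\dist(a,S)=\inf_{y\in S}\|a-y\|_2$. Let $\OPT$ be the minimum of
$\sum_i\dist(a_i,W)$ over subspaces $W$ of dimension at most $k$. Thus
$\sum_i\dist(a_i,S)\ge\OPT$ for every $k$-dimensional shape $S$. The singular
values of a matrix $B$ are $\sigma_1(B)\ge\sigma_2(B)\ge\cdots$, padded with
zeros. Running times are in the usual real arithmetic model, in which a Gaussian
is drawn in unit time and the SVD of an $s\times d$ matrix takes time $O(ds^2)$.

\begin{definition}[Width]
The width of $A$ outside a subspace $P$ is
$w(P)=\max\{\|Ax\|_1: x\perp P,\ \|x\|_2\le1\}$.
\end{definition}

\begin{definition}[Effective rank]
For $\lambda>0$, let $\mu_\lambda(B)=\sum_j\min\{1,\sigma_j(B)^2/\lambda\}$.
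\end{definition}

\begin{definition}[Random matrices]
Throughout, $\bD=\mathrm{diag}(1/g_1,\dots,1/g_n)$, where the $g_i$ are
independent standard Gaussians. A \emph{CountSketch} $\bT$ is a matrix with one
nonzero entry in each column. These entries are uniform signs in uniformly chosen
rows, and all choices are independent.
\end{definition}

We use one classical fact about each matrix. The first is the Laplace transform
of the L\'evy distribution. The second is the usual variance bound for
CountSketch \citep{CW13,MM13,NN13}. For completeness, both are proved in
Appendix~\ref{app:prelim}.

\begin{lemma}\label{lem:facts}
(i) For every $y\in\R^n$, we have $\E\exp(-\frac12\|\bD y\|_2^2)=\exp(-\|y\|_1)$.

(ii) If $\bT$ is a CountSketch with $s$ rows and $C$ is a fixed matrix, then
$\E\|C^\tr\bT^\tr\bT C-C^\tr C\|_F^2\le2\|C\|_F^4/s$.
\end{lemma}

\subsection{Technical Overview}

The error in \eqref{eq:goal} is at most $3\sqrt k\,w(P)$ for every shape
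(Lemma~\ref{lem:shape}). So it suffices to find a subspace of dimension
$r=\Theta(k/\epsilon^2)$ and width $O(\OPT/\sqrt r)$. Take $\sqrt\lambda$ of
order $\OPT/r$; this number appears only in the analysis. With high constant
probability:
\begin{enumerate}
\item the matrix $\bD A$ has effective rank at most $r$
(Lemma~\ref{lem:rank});
\item $\|Ax\|_1^2\le O(r)\,(\|\bD Ax\|_2^2+\lambda\|x\|_2^2)$ for all $x$
(Lemma~\ref{lem:key});
\item $\|\bD Ax\|_2^2\le O(\lambda)\|x\|_2^2$ for all $x$ orthogonal to the top
$r$ right singular vectors of $\bT\bD A$ (Lemma~\ref{lem:pca}).
\end{enumerate}
For the span $P$ of those vectors, the last two statements give
$w(P)^2=O(r\lambda)=O(\OPT^2/r)$.

The difficulty lies in the second statement, which must hold for all $x$ at once
and without dependence on $d$. Lemma~\ref{lem:facts}(i) says that
$\exp(\|Ax\|_1-\frac12\|\bD Ax\|_2^2)$ has mean $1$ for each fixed $x$. Its
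average over a Gaussian vector $x$ then has mean $1$ too. Completing the square
turns this into a bound for all $x$, at the price of a log-determinant. An
isotropic Gaussian would make that price depend on the largest singular values of
$A$, which $\OPT$ does not control. We instead build the covariance from an
independent copy of $\bD A$. The price is then at most a constant per singular
value, and its total is bounded by the effective rank.

Several of these ideas have precedents. Stable sketches go back to
\citet{Indyk06}. A heavy-tailed diagonal matrix followed by a sparse sketch was
used for $\ell_p$ subspace embeddings by \citet{MM13} and \citet{WZ13}. Bounds
with an additive term $\lambda\|x\|_2^2$ are central to \citet{CMM17} and, in
$\ell_p$, to \citet{WY25}. Averaging an exponential over a Gaussian is the method
of mixtures \citep{dKL04,APS11}. Our contribution is to apply that method to
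Lemma~\ref{lem:facts}(i), with the covariance taken from an independent copy, and
to show that the resulting inequality replaces the whole adaptive construction.

\section{From Width to Sums of Distances}\label{sec:shape}

We first show that the width controls the error for all shapes.

\begin{lemma}\label{lem:shape}
For every subspace $P$ and every $k$-dimensional shape $S$,
\[
 \sum_i\Bigl|\sqrt{\dist(\Proj_Pa_i,S)^2+\dist(a_i,P)^2}-\dist(a_i,S)\Bigr|
 \le3\sqrt k\,w(P).
\]
\end{lemma}

A shape involves at most $k$ directions outside $P$, and the error at $a_i$ is at
most twice the length of its component in those directions. This pointwise bound
is due to \citet[proof of Theorem~8]{SW18}. We sum it by averaging over a
Gaussian direction.

\section{Rescaling the Rows}\label{sec:rescale}

\subsection{Bounding the Effective Rank}

After the rescaling, few rows are farther than $\sqrt\lambda$ from an optimal
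subspace, and the other rows have a small total squared distance to it. This
gives the following bound.

\begin{lemma}\label{lem:rank}
For every $\lambda>0$, we have $\E\,\mu_\lambda(\bD A)\le k+2\,\OPT/\sqrt\lambda$.
\end{lemma}

\subsection{Bounding the \texorpdfstring{$\ell_1$}{l1} Norm by a Quadratic Form}

The next lemma is the main step. It passes from $\ell_1$ to $\ell_2$, and the
loss depends only on the effective rank.

\begin{lemma}\label{lem:key}
For every $\lambda>0$ there is a random variable $K\ge0$, determined by $\bD$,
such that $\E K\le3\,\E\,\mu_\lambda(\bD A)$ and
\[
 \|Ax\|_1^2\le K\bigl(4\|\bD Ax\|_2^2+\lambda\|x\|_2^2\bigr)
 \qquad\text{for all }x\in\R^d.
\]
\end{lemma}

\section{Dimensionality Reduction}\label{sec:main}

It remains to find the top directions of $\bD A$ quickly.
Algorithm~\ref{alg:main} reads them off a CountSketch. We have not tried to
optimize the constants.

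\begin{algorithm}[ht]
\caption{\textsc{RescaleAndSketch}}\label{alg:main}
\begin{algorithmic}
\STATE {\bfseries Input:} $A\in\R^{n\times d}$, $k$, $\epsilon$
\STATE {\bfseries Output:} a subspace $P$, given by an orthonormal basis
\STATE $r\gets\lceil10^8k/\epsilon^2\rceil$
\STATE Draw $\bD$ and an independent CountSketch $\bT$ with $s=800r^2$ rows
\STATE {\bfseries Return} the span $P$ of the top $r$ right singular vectors of
$\bT\bD A$ (its whole row space, if the rank is less than $r$)
\end{algorithmic}
\end{algorithm}

The analysis of the sketch is a standard argument for ridge embeddings; see, for
example, \citet{ACW17}.

\begin{lemma}\label{lem:pca}
Let $B$ be a fixed matrix with $\mu_\lambda(B)\le r$, and let $P$ be obtained from
$\bT B$ as in Algorithm~\ref{alg:main}. With probability at least $0.99$, we have
$\|Bx\|_2^2\le5\lambda\|x\|_2^2$ for all $x\perp P$.
\end{lemma}

Combining Lemmas~\ref{lem:rank}, \ref{lem:key} and \ref{lem:pca} by Markov's
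inequality bounds the width.

\begin{theorem}\label{thm:width}
Algorithm~\ref{alg:main} runs in time $O(\nnz(A)+n+dk^4/\epsilon^8)$. With
probability at least $0.97$, its output satisfies
$w(P)\le\epsilon\,\OPT/(3\sqrt k)$.
\end{theorem}

Theorem~\ref{thm:main} follows at once. On this event, Lemma~\ref{lem:shape}
bounds the error in \eqref{eq:goal} by
$\epsilon\,\OPT\le\epsilon\sum_i\dist(a_i,S)$ for every shape $S$, and
$\dim P\le r=O(k/\epsilon^2)$.

Enlarging $P$ cannot increase the width. One may therefore skip the SVD and
return the whole row space of $\bT\bD A$. Its dimension is $O(k^2/\epsilon^4)$,
which is still within the bound of \citet{FKW21}.

To prove Theorem~\ref{thm:size}, we solve one sketched regression problem per
point, as \citet{SW18} and \citet{FKW21} do. They repeat the sketch $O(\log n)$
times so that every point is handled accurately. One sketch is enough, because
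only the sum of the errors matters.

\appendix

\section{Missing Proofs from Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:facts}]
(i) For a standard Gaussian $g$, let
\[
 F(t)=\E\,e^{-t^2/(2g^2)}=\sqrt{2/\pi}\int_0^\infty e^{-u^2/2-t^2/(2u^2)}\,du .
\]
For $t>0$, differentiating and substituting $u\mapsto t/u$ gives $F'(t)=-F(t)$.
Since $F$ is even and continuous with $F(0)=1$, we get $F(t)=e^{-|t|}$. Now
multiply over the coordinates of $y$.

(ii) Let $c_i$ be the rows of $C$, and let column $i$ of $\bT$ have the sign
$\xi_i$ in row $h(i)$. Then
\[
 C^\tr\bT^\tr\bT C-C^\tr C
 =\sum_{i<j}\xi_i\xi_j\,\mathbf 1[h(i)=h(j)]\,(c_ic_j^\tr+c_jc_i^\tr).
\]
The signs make distinct terms orthogonal in expectation. Hence the expected
squared norm is at most
$\frac4s\sum_{i<j}\|c_i\|_2^2\|c_j\|_2^2\le\frac2s\|C\|_F^4$.
\end{proof}

\section{Missing Proofs from Section~\ref{sec:shape}}

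\begin{proof}[Proof of Lemma~\ref{lem:shape}]
Let $Q$ be the orthogonal projection onto the span of $(I-\Proj_P)S$. Its range
lies in $P^\perp$ and has dimension at most $k$. Fix $i$ and $y\in S$, and put
\[
 u=\Proj_Pa_i-y,\qquad v=a_i-\Proj_Pa_i,\qquad
 \alpha=\|u+v\|_2,\qquad \beta=\sqrt{\|u\|_2^2+\|v\|_2^2}.
\]
The vector $v$ lies in $P^\perp$, and the component of $u$ in $P^\perp$ lies in
the range of $Q$. So $\langle u,v\rangle=\langle u,Qv\rangle=\langle u,Qa_i\rangle$,
and
\[
 |\alpha^2-\beta^2|\le2\|u\|_2\|Qa_i\|_2\le2(\alpha+\beta)\|Qa_i\|_2 .
\]
Thus $|\alpha-\beta|\le2\|Qa_i\|_2$ for every $y\in S$. Taking the infimum of
$\alpha$ and of $\beta$ over $y$ shows that the $i$th summand in the lemma is at
most $2\|Qa_i\|_2$.

For a standard Gaussian vector $z\in\R^d$, we have
$\E|\langle a_i,Qz\rangle|=\sqrt{2/\pi}\,\|Qa_i\|_2$. Since $Qz\perp P$,
\[
 2\sum_i\|Qa_i\|_2=\sqrt{2\pi}\;\E\|AQz\|_1
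 \le\sqrt{2\pi}\;w(P)\,\E\|Qz\|_2\le3\sqrt k\,w(P).\qedhere
\]
\end{proof}

\section{Missing Proofs from Section~\ref{sec:rescale}}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
Let $W$ attain $\OPT$, and put $t_i=\dist(a_i,W)/\sqrt\lambda$. Let $V$ be the
span of $W$ and of those $a_i$ for which $t_i>|g_i|$. The corresponding rows of
$\bD A$ lie in $V$. Each other row is within distance $\sqrt\lambda\,t_i/|g_i|$
of $V$. By the Eckart--Young theorem, $\sum_{j>\dim V}\sigma_j(\bD A)^2$ is at
most the sum of squared distances from the rows to $V$. Therefore
\[
 \mu_\lambda(\bD A)\le\dim V+\frac1\lambda\sum_{j>\dim V}\sigma_j(\bD A)^2
 \le k+\sum_i\min\{1,t_i^2/g_i^2\}.
\]
The density of $|g_i|$ is at most $1$, so the $i$th term has expectation at most
$\int_0^\infty\min\{1,t_i^2/u^2\}\,du=2t_i$. Finally,
$\sum_it_i=\OPT/\sqrt\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
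Let $H=A^\tr\bD^2A$. For a positive definite matrix $N$, define
\[
 \phi(N)=\max_{\tau\in\{\pm1\}^n}\tau^\tr AN^{-1}A^\tr\tau .
\]
Since $\|Ax\|_1=\max_\tau\tau^\tr Ax$, the Cauchy--Schwarz inequality gives
$\|Ax\|_1^2\le\phi(N)\,x^\tr Nx$. So the claimed inequality holds with
$K=\phi(4H+\lambda I)$, and we have to bound $\E K$.

Let $H'$ be an independent copy of $H$, built from Gaussians $g_i'$. Put
\[
 N'=H'+\lambda I,\qquad N=H+N',\qquad
 Z=\sqrt{\frac{\det N'}{(2\pi)^d}}\int_{\R^d}
 \exp\Bigl(\|Ax\|_1-\tfrac12x^\tr Nx\Bigr)\,dx .
\]
By Lemma~\ref{lem:facts}(i), $\E\exp(\|Ax\|_1-\frac12x^\tr Hx)=1$ for every $x$.
Taking the expectation of $Z$ over $H$ therefore leaves the integral of the
Gaussian density with covariance $(N')^{-1}$. Hence $\E Z=1$.

On the other hand, let $\tau$ attain $\phi(N)$. Bound $\|Ax\|_1$ below by
$\tau^\tr Ax$ and complete the square to get
\[
 Z\ge\sqrt{\frac{\det N'}{\det N}}\;e^{\phi(N)/2}.
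\]
As $\log Z\le Z-1$, this yields
\begin{equation}\label{eq:mixture}
 \phi(N)\le2(Z-1)+\log\det N-\log\det N'.
\end{equation}

By Lemma~\ref{lem:facts}(i), the variables $1/g_i^2+1/(g_i')^2$ and $4/g_i^2$
have the same Laplace transform, namely $e^{-2|t|}$ at the point $t^2/2$. They
therefore have the same distribution. So $N$ is distributed as $4H+\lambda I$,
while $N'$ is distributed as $H+\lambda I$. Both log-determinants are integrable:
the eigenvalues of these two matrices lie between $\lambda$ and
$\lambda+4\sum_i\|a_i\|_2^2/g_i^2$, and $\E\log(1+1/g_i^2)<\infty$. Write
$\sigma_j=\sigma_j(\bD A)$ and take expectations in \eqref{eq:mixture}:
\[
 \E K\le\E\log\frac{\det(4H+\lambda I)}{\det(H+\lambda I)}
 =\E\sum_j\log\Bigl(1+\frac{3\sigma_j^2}{\sigma_j^2+\lambda}\Bigr)
 \le3\,\E\,\mu_\lambda(\bD A).\qedhere
\]
\end{proof}

\section{Missing Proofs from Section~\ref{sec:main}}

\begin{proof}[Proof of Lemma~\ref{lem:pca}]
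The matrix $C=B(B^\tr B+\lambda I)^{-1/2}$ has $\|C\|_F^2\le\mu_\lambda(B)\le r$.
By Lemma~\ref{lem:facts}(ii) and Markov's inequality,
$\|C^\tr\bT^\tr\bT C-C^\tr C\|_F\le\frac12$ with probability at least
$1-8r^2/s=0.99$. Evaluating this quadratic form at $(B^\tr B+\lambda I)^{1/2}x$
gives
\begin{equation}\label{eq:ridge}
 \bigl|\,\|\bT Bx\|_2^2-\|Bx\|_2^2\,\bigr|
 \le\tfrac12\bigl(\|Bx\|_2^2+\lambda\|x\|_2^2\bigr)\qquad\text{for all }x.
\end{equation}
Since $\mu_\lambda(B)\le r$, we have $\sigma_{r+1}(B)^2\le\lambda$. By
\eqref{eq:ridge} and the min-max principle,
$\sigma_{r+1}(\bT B)^2\le\frac32\lambda+\frac12\lambda=2\lambda$. So every
$x\perp P$ has $\|\bT Bx\|_2^2\le2\lambda\|x\|_2^2$. Using \eqref{eq:ridge} again,
$\|Bx\|_2^2\le2\|\bT Bx\|_2^2+\lambda\|x\|_2^2\le5\lambda\|x\|_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Fix $\lambda>0$ with $\sqrt\lambda\ge300\,\OPT/r$. Lemmas~\ref{lem:rank} and
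\ref{lem:key} give
\[
 \E\,\mu_\lambda(\bD A)\le k+r/150\le r/100,\qquad \E K\le3r/100 .
\]
So with probability at least $0.98$ we have both $\mu_\lambda(\bD A)\le r$ and
$K\le3r$. Condition on such a $\bD$ and apply Lemma~\ref{lem:pca} to $B=\bD A$.
With overall probability at least $0.97$, every unit vector $x\perp P$ satisfies
\[
 \|Ax\|_1^2\le3r\,(4\cdot5\lambda+\lambda)\le64r\lambda,
\]
and hence $w(P)\le8\sqrt{r\lambda}$. If $\OPT>0$, choose
$\sqrt\lambda=300\,\OPT/r$ to get
$w(P)\le2400\,\OPT/\sqrt r\le\epsilon\,\OPT/(3\sqrt k)$. If $\OPT=0$, let
$\lambda\downarrow0$. As $P$ does not depend on $\lambda$, we get $w(P)=0$ with
probability at least $0.97$.

The matrix $\bT\bD$ has one nonzero entry in each column, so forming $\bT\bD A$
takes time $O(\nnz(A)+n+sd)$. Its SVD takes time $O(ds^2)=O(dk^4/\epsilon^8)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Draw a new CountSketch $\bT$ with $d$ columns and
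$s=\lceil c(r+1)^2/\epsilon^2\rceil$ rows, where $c$ is a large constant. Let
$x_i$ minimize $\|\bT(Ux-a_i)\|_2$, and let $v_i$ be the minimum value. All the
vectors $\bT a_i$ can be formed in time $O(\nnz(A)+d+ns)$. The remaining work
takes time $(n+d)\poly(r/\epsilon)$.

Write $a_i=UU^\tr a_i+\rho_iz_i$, where $\rho_i=\dist(a_i,P)$ and $z_i\perp P$ is
a unit vector (take $z_i=0$ if $\rho_i=0$). Put $C_0=U$ and $C_i=[U\ \,z_i]$, and
let $\theta_i=\|C_i^\tr\bT^\tr\bT C_i-C_i^\tr C_i\|_F$. By
Lemma~\ref{lem:facts}(ii), $\E\theta_i\le\epsilon\sqrt{2/c}$. So with probability
at least $0.98$,
\[
 \theta_0\le\tfrac12\qquad\text{and}\qquad
 \sum_{i\ge1}\theta_i\rho_i\le\frac\epsilon6\sum_{i\ge1}\rho_i .
\]
On this event the normal equations give
\[
 \|x_i-U^\tr a_i\|_2
 =\rho_i\,\|(U^\tr\bT^\tr\bT U)^{-1}U^\tr\bT^\tr\bT z_i\|_2\le2\theta_i\rho_i .
\]
Since $v_i=\|\bT U(x_i-U^\tr a_i)-\rho_i\bT z_i\|_2$ and $\bT U$ has operator
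norm at most $\sqrt{3/2}$, we also have
\[
 |v_i-\rho_i|\le\sqrt{3/2}\cdot2\theta_i\rho_i
 +\rho_i\bigl|\|\bT z_i\|_2-1\bigr|\le4\theta_i\rho_i .
\]
The function $(p,v)\mapsto\sqrt{\dist(p,S)^2+v^2}$ is $1$-Lipschitz in each
argument. Replacing $(\Proj_Pa_i,\rho_i)$ by $(Ux_i,v_i)$ therefore changes the
left side of \eqref{eq:goal} by at most
$6\sum_i\theta_i\rho_i\le\epsilon\sum_i\rho_i$. By \eqref{eq:goal} itself,
$\sum_i\rho_i\le2\sum_i\dist(a_i,S)$, which completes the proof.
\end{proof}

\end{document}
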